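# Sparsity pattern recovery by one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher, Rangan and Goyal found a number of Gaussian measurements below which maximum likelihood recovery of a sparse support fails with probability tending to one. We prove their theorem in half a page, using a projection, an affine substitution in a Gaussian integral, and one second moment. The proof needs no lemmas and no extreme-value estimates. It gives a finite-sample bound under a weaker condition on the number of measurements. We also prove their companion sufficient condition in a few lines.

## 1. Introduction

### The theorem

Let $x\in\mathbb R^n$ be deterministic, with support $I$ of size $k$, where $1\le k<n$. We observe $A$ and $y=Ax+d$. The $m\times n$ matrix $A$ has independent $\mathcal N(0,1/m)$ entries, and $d$ is an independent standard Gaussian vector. Following [1], put

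$$
\mathsf{SNR}=\frac{\|x\|^2}{m},\qquad \mathsf{MAR}=\frac{\min_{i\in I}x_i^2}{\|x\|^2/k}.
$$

The maximum likelihood estimate $\hat I_{\rm ML}$ is the set of $k$ columns whose span is closest to $y$, with ties broken uniformly at random. The maximum correlation estimate $\hat I_{\rm MC}$ is the set of $k$ columns having the largest absolute inner products with $y$.

In the next two statements $\delta>0$ is fixed, and $k,m,x$ depend on $n$. Theorem A is the main theorem of [1], and Theorem B is its companion.

**Theorem A** ([1, Theorem 1]). *If $n-k\to\infty$ and*

$$
m<\frac{2-\delta}{\mathsf{MAR}\cdot\mathsf{SNR}}\,k\log(n-k)+k-1, \tag{1}
$$

*then $\Pr(\hat I_{\rm ML}=I)\to0$.*

**Theorem B** ([1, Theorem 2]). *If $\limsup k/n\le1/2$ and*

$$
m>\frac{(8+\delta)(1+\mathsf{SNR})}{\mathsf{MAR}\cdot\mathsf{SNR}}\,k\log(n-k), \tag{2}
$$

*then $\Pr(\hat I_{\rm MC}=I)\to1$.*

Both statements in [1] assume $k\to\infty$, which we do not need. The hypothesis $n-k\to\infty$ is used in the proof in [1] but is not printed in the statement. Appendix A settles the remaining case of bounded $n-k$. There the printed statement is false if SNR and MAR may vary freely with $n$, and true if they are fixed.

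### Earlier proofs and related results

The proof of Theorem A in [1] estimates the score of the best of the $n-k$ wrong columns. It uses five lemmas:

- a rank-one projection formula;
- the limit of the maximum of $\chi^2_1$ variables;
- uniform concentration of many $\chi^2$ variables;
- the beta law of a random projection;
- the limit of the maximum of beta variables.

The last limit requires $m-k\gg\log(n-k)$, so the proof also has a preliminary reduction to that regime. I know of no other proof of the full statement.

Information-theoretic arguments give related bounds. Write

$$
N=n-k+1,\qquad \rho=\frac{\mathsf{MAR}\cdot\mathsf{SNR}}{k}.
$$

Following Wainwright [2], Wang, Wainwright and Ramchandran [3] use Fano's inequality to show that the worst-case error probability cannot tend to zero if $m\log(1+\rho)\le(2-\delta)\log N$. Scarlett and Cevher [4] develop a general information-density framework for random supports and strengthen such conclusions to error probability tending to one.

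These converses reveal the coefficient values to the decoder, and so they lack the additive term $k-1$ in (1). That term is of leading order once $\mathsf{MAR}\cdot\mathsf{SNR}$ is of order $\log(n-k)$ or larger. Later work treats Hamming risk [5], sharp constants for $k=O(\log n)$ [6], and correlated designs [7].

### What is new

The main contribution is the proof in Section 2. It never estimates the score of a wrong column. The wrong columns enter only through symmetry, which gives the exact identity (5). This removes all five lemmas and the preliminary reduction. The proof also works directly with the given signal, without the prior, side information and general converse theorem used in [4]. It establishes the following stronger statement.

**Theorem 1.** *Let $0<\delta<2$. For all $n,k,m,x$ satisfying*

$$
(m-k+1)\log(1+\rho)\le(2-\delta)\log N, \tag{3}
$$

*we have*

$$
\Pr(\hat I_{\rm ML}=I)\le N^{-\delta/4}+\frac{32}{\delta^2\log N}. \tag{4}
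$$

To deduce Theorem A, we may assume $\delta<2$. Condition (1) says $(m-k+1)\rho<(2-\delta)\log(n-k)$. This implies (3) because $0<\log(1+\rho)\le\rho$.

To my knowledge, Theorem 1 is the first bound with both the term $k-1$ and the factor $\log(1+\rho)$. Appendix B extends it to all estimators in the minimax sense.

**Credit for the ingredients.** Swapping out the weakest column and projecting away the other $k-1$ is the starting point of [1]. Pairing a change of measure with a second moment is the classical route to strong converses in channel coding [8, 9], brought to support recovery in [4]. In that language, $W+r\log\sigma$ below is the information density. The observation here is that, after the projection, this method reduces to one substitution and proves the whole of Theorem A. The representation (7) used for Theorem B is known from the work of Joseph and Barron on superposition codes [10]; see also [11, Lemma 3.1]. No result from these papers is assumed.

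**Notation.** Put $G=\sqrt m\,A$ and $\beta=x/\sqrt m$, so that $y=G\beta+d$. The columns $G_1,\dots,G_n$ and the noise $d$ are independent standard Gaussian vectors. Also $\mathsf{SNR}=\|\beta\|^2$ and $\rho=\min_{i\in I}\beta_i^2$.

## 2. Proof of Theorem 1

If $m\le k$, then almost surely every $k$ columns span $\mathbb R^m$, so the success probability is $1/\binom nk\le1/N$. Assume therefore that $r=m-k+1\ge2$, and put $\sigma=\sqrt{1+\rho}$.

**Step 1: project.** Number the columns so that $\beta_1^2=\rho$ and $I=\{1\}\cup K$, where $K=\{N+1,\dots,n\}$. Condition on the columns in $K$, and identify the orthogonal complement of their span with $\mathbb R^r$. The projections $g_1,\dots,g_N,w$ of $G_1,\dots,G_N,d$ onto this space are independent standard Gaussian vectors. The projection of $y$ is $\sigma u$, where

$$
u=(\beta_1g_1+w)/\sigma .
$$

The distance from $y$ to the span of the columns in $K\cup\{j\}$ equals the distance from $\sigma u$ to the line $\mathbb Rg_j$. Let $D_j$ be the cone of points for which $\mathbb Rg_j$ is a nearest line among $\mathbb Rg_1,\dots,\mathbb Rg_N$. Then $\hat I_{\rm ML}=I$ implies $u\in D_1$.

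**Step 2: substitute.** Let $\varphi$ be the standard Gaussian density on $\mathbb R^r$. The lines are almost surely distinct, so the cones partition $\mathbb R^r$ up to null sets. By symmetry, $\mathbb E\int_{D_1}\varphi=1/N$.

Put $W=\tfrac12(\|u\|^2-\|w\|^2)$, so that $e^{-W}\varphi(w)=\varphi(u)$. For fixed $g_1,\dots,g_N$ we have $dw=\sigma^r\,du$. Hence

$$
\mathbb E\big[e^{-W}\mathbf 1\{u\in D_1\}\big]
=\mathbb E\int\mathbf 1\{u\in D_1\}\,\varphi(u)\,dw
=\frac{\sigma^r}{N}. \tag{5}
$$

**Step 3: remove the weight.** The jointly Gaussian vectors $u$ and $w$ are each standard, with cross-covariance $\sigma^{-1}\mathrm{Id}$. So $u-w$ and $u+w$ are independent, with covariances $(2-2/\sigma)\mathrm{Id}$ and $(2+2/\sigma)\mathrm{Id}$. Since $W=\tfrac12\langle u-w,u+w\rangle$,

$$
\mathbb EW^2=r(1-\sigma^{-2})\le r\log\sigma^2 .
$$

For $t>0$ we have $1\le e^{t-W}+W^2/t^2$. Integrating over the event $\{u\in D_1\}$ gives

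$$
\Pr(u\in D_1)\le\frac{e^t\sigma^r}{N}+\frac{r\log\sigma^2}{t^2}. \tag{6}
$$

Condition (3) says $\sigma^r\le N^{1-\delta/2}$. Taking $t=\tfrac\delta4\log N$ gives (4). ∎

## 3. Proof of Theorem B

Put $s=\sqrt{1+\mathsf{SNR}}$, $v=y/s$ and $c_j=\beta_j/s$. The vector $v$ is standard Gaussian, and it is jointly Gaussian with $G_j$, with cross-covariance $c_j\mathrm{Id}$. Thus $G_j-c_jv$ is independent of $v$ and has covariance $(1-c_j^2)\mathrm{Id}$. Taking its inner product with $v/\|v\|$ shows that

$$
\frac{\langle G_j,y\rangle}{\|y\|}=c_j\|v\|+\xi_j,\qquad \xi_j\sim\mathcal N(0,1-c_j^2). \tag{7}
$$

Let $\tau=\sqrt{2\log n}$. The Gaussian tail bound and a union bound give

$$
\Pr\Big(\max_j|\xi_j|\ge\tau\Big)\le \frac{n\,e^{-\tau^2/2}}{\tau}=\frac1\tau\to0 .
$$

Condition (2) says $m\min_{j\in I}c_j^2>(8+\delta)\log(n-k)$, and $\log(n-k)\sim\log n$. Since $c_j^2<1$, this forces $m\to\infty$, so $\|v\|^2/m\to1$ in probability. Hence, with probability tending to one,

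$$
\min_{j\in I}|c_j|\,\|v\|\ge2\tau\qquad\text{and}\qquad\max_j|\xi_j|<\tau .
$$

On this event the absolute value of (7) exceeds $\tau$ for $j\in I$. It is below $\tau$ for $j\notin I$, where $c_j=0$. So $\hat I_{\rm MC}=I$. ∎

Theorems A and B are now proved. The appendices cover two further readings of the claims in [1], and nothing above depends on them.

## Appendix A. Bounded $n-k$

**If SNR and MAR vary freely, the hypothesis $n-k\to\infty$ cannot be dropped.** Take $k=n-2$ and $m=k+1$, so that $N=3$ and $r=2$. In the notation of Section 2, let $\beta_1=b$ and let $\beta_i=M$ for $i\in K$.

If a $k$-set does not contain $K$, its span almost surely misses $\sum_{i\in K}G_i$. Its distance from $y$ therefore tends to infinity with $M$. The distances for the three sets containing $K$ do not depend on $M$. So as $M\to\infty$ the success probability tends to $\Pr(u\in D_1)$, which tends to $1/3$ as $b\to0$.

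For each $n$, choose $b$ small and then $M$ large. Then (1) holds with $\delta=1$ and $k\to\infty$, but the success probability exceeds $1/4$.

**If SNR and MAR are fixed, the printed hypothesis $k\to\infty$ suffices.** By Theorem A and passage to subsequences, we may assume that $n-k$ is bounded. Then (1) gives, for some constant $a$,

$$
\frac{\|x\|^2}{k}=\frac{m\,\mathsf{SNR}}k\le\frac{2\log(n-k)}{\mathsf{MAR}}+\mathsf{SNR}\le\frac{a^2}2 .
$$

So at least $k/2$ of the nonzero entries lie in $[-a,a]$. Cut this interval into $q=\lceil\sqrt k\rceil$ equal pieces. One piece contains the entries indexed by a set $S\subseteq I$ of size $\ell\ge k/(2q)$, and $\ell\to\infty$.

Fix $j\notin I$. Form $x'$ from $x$ by setting all entries in $S\cup\{j\}$ equal to the midpoint of that piece. Then

$$
\|x-x'\|^2\le a^2+k(a/q)^2\le2a^2 .
$$

Let $P$ and $P'$ be the laws of $(A,y)$ under $x$ and $x'$. Consider the $\ell+1$ sets obtained from $I\cup\{j\}$ by deleting one element of $S\cup\{j\}$. By symmetry they are equally likely outputs under $P'$. One of them is $I$, so $P'(\hat I_{\rm ML}=I)\le1/\ell$.

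Under $P$, the log-likelihood ratio $\Lambda=\log(dP/dP')$ equals $\langle z,d\rangle+\|z\|^2/2$, where $z=A(x-x')$. Since $\mathbb E\|z\|^2\le2a^2$, we have $\mathbb E|\Lambda|\le\sqrt2\,a+a^2$. Splitting according to whether $\Lambda\le t$ gives

$$
P(\hat I_{\rm ML}=I)\le\frac{e^t}{\ell}+\frac{\sqrt2\,a+a^2}{t}.
$$

With $t=\tfrac12\log\ell$, this tends to zero. ∎

## Appendix B. Arbitrary estimators

In [1], Theorem A is also interpreted as a limit on every algorithm. The same proof makes this precise.

**Proposition 2.** *Fix $n,k,m$, $\rho>0$ and $0<\delta<2$ satisfying (3). For any estimator $\hat I(G,y)$, the infimum of its success probability, over all $\beta$ with exactly $k$ nonzero entries and smallest nonzero square $\rho$, is at most the right side of (4).*

*Proof.* Keep $K=\{N+1,\dots,n\}$, and let $G_K$ be the corresponding submatrix. For $j\le N$, consider the signal equal to $\sqrt\rho$ at $j$, to $B$ on $K$, and to zero elsewhere. Here $B$ is independent of $(G,d)$ and uniform on $[M,2M]^{k-1}$, with $M\ge\sqrt\rho$. Decompose

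$$
\sqrt\rho\,G_j+d=G_Kh+\sigma u,
$$

where $u$ is orthogonal to the columns of $G_K$, and $h,u$ depend only on $(G,d,j)$. Then $y=G_K(B+h)+\sigma u$.

For fixed $h$, the total variation distance between the laws of $B+h$ and $B$ tends to zero as $M\to\infty$. By dominated convergence, replacing $y$ by $y'=G_KB+\sigma u$ changes the success probability by $o(1)$ as $M\to\infty$.

If $m<k$, then $u=0$ and $y'$ does not depend on $j$. The success probability with input $y'$, averaged over $j$, is then at most $1/N$.

If $m\ge k$, then given $G$ and $B$ define

$$
D_j=\{z\in\mathbb R^r:\ \hat I(G,\,G_KB+\sigma z)=K\cup\{j\}\},
$$

with $\mathbb R^r$ identified as in Step 1. When the true index is $j$, the substitution of Step 2 and the estimate of Step 3 give

$$
\Pr(u\in D_j)\le e^t\sigma^r\,\mathbb E\int_{D_j}\varphi+\frac{r\log\sigma^2}{t^2}.
$$

The sets $D_j$ are disjoint, so the average over $j$ is at most the right side of (6).

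In both cases the infimum over signals is at most the average over $j$ and $B$. Take $t=\tfrac\delta4\log N$ and let $M\to\infty$. ∎

If the values on $K$ are held fixed, subtract $G_K\beta_K$ from $y$ instead of projecting. The averaging argument then applies with $r=m$. This recovers the known bound $m=\Omega(k\log(n-k))$ for all estimators at fixed SNR and MAR.
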